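# Perfect Self-Segregation within a Finite Evolving Population

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and approximate theories indicate that agents who compete to be in a minority, and who change strategy after repeated losses, drift towards extreme behavior. We prove that with the three strategies $p=0,\frac12,1$ the segregation becomes perfect. For every odd number $N\ge3$ of agents, and with a loss threshold that need not grow with $N$, the population almost surely spends a fraction one of its time as two opposing camps of $(N-1)/2$ agents and a single floating agent. The variance of the attendance tends to its smallest possible value, $\frac14$.

&nbsp;

A population that shares a scarce resource does best when its members divide themselves evenly between the available options. Such a division is easily imposed from outside. It is much less clear whether it can be found by individuals who do not communicate and who react only to their own losses. The bar-attendance problem and the minority game [1] pose this question in its simplest form.

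Johnson, Hui, Jonson and Lo [2] introduced an evolutionary version in which each agent follows a common prediction with some probability $p$. Their simulations showed the distribution $P(p)$ developing peaks at $p=0$ and $p=1$. They supported this by weighting the configurations of three agents with $p\in\{0,\frac12,1\}$, although the weights were not derived. Mean-field theories followed [3,4], and Ref. [4] traced the effect to an agent's impact on the outcome. Hod and Nakar [5] found oscillations, and clustering at $p=\frac12$ when the prize is smaller than the fine. Chen, Wang and Yuan [6,7] treated the three-strategy game at large $N$ in an adiabatic approximation, and noticed a gap in the scores of the extreme groups. These theories are approximate, and describe states in which a finite fraction of the agents is not extreme. Near-optimal coordination has been obtained by changing the rules, through imitation [8] or through a switching probability tuned to $1/N$ [9].

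Here we determine exactly the long-time behavior of the three-strategy game, for every odd $N$, with prize equal to fine. We find that the population organizes itself far better than these theories suggest. Each camp builds up its scores through its own occasional losses, until the whole cost of the game falls on one agent at a time.

We consider $N=2k+1\ge3$ agents. Each is a *follower* ($p=1$), a *contrarian* ($p=0$) or *cautious* ($p=\frac12$). At each step agent $i$ independently votes $\sigma_i=+1$ (follow the prediction) with probability $p_i$, and $\sigma_i=-1$ otherwise. Members of the minority gain a point and the others lose one. Only the votes matter, so the memory that produces the prediction drops out [10].

An agent whose score falls below the integer $d<0$ is *removed*. Its score is reset to zero and it draws a new strategy, independently of the past. The draw gives $p=\frac12$ with probability $\beta$, and each extreme with probability $\alpha=(1-\beta)/2$. The uniform choice $\beta=\frac13$ is the analogue of the uncorrelated mutations of Ref. [2]. We write $D=|d|+1$ for the net loss that ends a life.

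**Theorem.** *There is an absolute constant $D_0$ with the following property. Suppose that either $0<\beta\le\frac13$ and $D\ge D_0$, or $0<\beta\le\frac15$ and $D\ge3$. Then, for every odd $N\ge3$ and every initial state, the following holds almost surely. For every $M$, the fraction of time during which $k$ followers and $k$ contrarians all have scores above $M$ tends to one. The remaining agent uses $p=0,\frac12,1$ with limiting frequencies $\alpha,\beta,\alpha$, and draws occur at the limiting rate $1/D$. Every state of the Markov chain of strategies and scores is transient.*

The minority therefore has its maximal size $k$ at a fraction one of the steps. The mean square deviation of the attendance from $N/2$ tends to $\frac14$, compared with $N/4$ for coin-tossing agents. The configurations selected are Nash equilibria of the one-shot game [11].

Define the lifespan $L(p)$ as the total time spent on strategy $p$ divided by the number of times it has been drawn. In the long-time limit,

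$$
P(0)=P(1)=\frac{k+\alpha}{N},\quad P(\tfrac12)=\frac{\beta}{N},\quad L(0)=L(1)=\Big(1+\frac k\alpha\Big)D,\quad L(\tfrac12)=D. \tag{1}
$$

For uniform draws, $P$ and $L$ are both in the ratio $\frac{3N-1}2:1:\frac{3N-1}2$. For $N=3$ this is $4:1:4$, whereas the most favorable weighting in Ref. [2] gave $2.5:1:2.5$ for $P$ and $5:1:5$ for $L$.

We now turn to the proof. Let $s_i\ge1$ be the score plus $D$, which we call the *reserve*. Let $S$ be a walker that moves one site in the direction of the majority vote at each step. Then

$$
\Delta s_i=-\sigma_i\,\Delta S. \tag{2}
$$

A follower thus has a fixed *mark* $S+s_i$ to the right of the walker, and is removed when the walker reaches it. A contrarian has a fixed mark $S-s_i$ to the left. A cautious agent's mean score change is $-q$, where $q$ is the probability that the other votes are tied.

When several agents are removed together, we make their draws one at a time. A moment is *coordinated* if exactly one draw is pending and the other agents are $k$ followers and $k$ contrarians. A *round* lasts from one coordinated moment to the next. Far from all marks, a round is a single life of exactly $D$ steps, since the floating agent always loses. We must show that encounters with the marks push the two camps apart.

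To study one camp, suppose that $k$ contrarians, and possibly some followers, are too far away to be reached. The remaining $n\ge2$ agents play a *one-sided game*, in which $S$ steps up exactly when all $n$ vote $+1$. A moment is coordinated when one draw is pending and the other $n-1$ agents are followers. In this game we give every agent the mark $y_i=S+s_i$. Equation (2) has three consequences:

- During a life, a mark falls by 2 whenever its owner votes $-1$, and is otherwise constant.
- A contrarian lasts exactly $D$ steps. Meanwhile $S$ steps down, and cautious reserves have mean change zero.
- With $c\ge1$ cautious agents and no contrarian, $S$ steps up with probability $2^{-c}$, and each cautious reserve has mean change $-2^{1-c}$.

Statements (A)–(E) concern the one-sided game. The positive constants $C$ and $\epsilon$ may depend on $N,D,\beta$ and may change from line to line.

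**(A)** *From any moment at which all cautious reserves are at most $2D$, the time $T$ to the next coordinated moment satisfies $\Pr(T>t)\le Ce^{-\epsilon t}$, wherever the followers' marks lie.*

In $D$ steps all existing contrarians are removed, and each agent draws at most once. With probability at least $(1-\alpha)^n$, the next step therefore has no contrarian. A cautious reserve larger than $D+1$ thus falls on average by at least $2^{1-n}(1-\alpha)^n$ in $D+1$ steps. For small $\epsilon$, the quantity $U=1+\sum_{\rm cautious}e^{\epsilon s_i}$ then satisfies

$$
\mathbb E[U_{t+D+1}\mid\text{past}]\le\rho\,U_t+C,\qquad \rho<1 .
$$

This geometric drift condition implies that the return times to a sufficiently large set $\{U\le C'\}$ have uniform exponential tails [12].

From that set, with probability bounded below, the cautious agents vote $-1$ until they are removed and all draws give followers. A coordinated moment then occurs within a bounded time. (If all $n$ agents are followers, the most recently drawn one ensures a removal within $D$ steps.) Repeating these attempts proves (A).

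Next, let the *top* $X$ be the highest follower mark, and put $r=X-S$. A follower drawn at $r=D-w<D$ raises the top by $w$. The top can fall only through a *hit*, meaning a step at which $S$ reaches $X$. A hit removes every follower and starts an *open phase*, which ends when a follower is next drawn. If $S$ falls by $G$ during this phase, the new top is $X+D-G$. We call $\ell=\mathbb E[G]-D$, conditioned on the state at the hit, the *loss*. Put

$$
\zeta=\frac{2\beta}{1-\alpha}\le1,\qquad B_u=2(1-\alpha)^u-\beta^u .
$$

Both increase with $\beta$. Also $B_1=1$, and $B_u$ decreases with $u$.

**(B)** *Choose $u\ge1$ agents removed at a hit. Let $J$ consist either of these agents, in which case put $h=0$, or of these and one further agent whose reserve is $h\ge0$. Then*

$$
\ell\le(B_u-1)D+\zeta^u\,\frac{2^{n-1}-1}{2^{|J|}-1}\,(D+h). \tag{3}
$$

The open phase has steps of two kinds. In the first kind a contrarian is present, and $S$ falls by one. Contrarians drawn at the hit itself account together for at most $D$ such steps. If $u'\ge u$ agents were removed, this contribution arises with probability $(1-\alpha)^{u'}-\beta^{u'}$. Later draws are needed with probability $(1-\alpha)^{u'}$, and on average one contrarian is then drawn before the first follower. The mean number of steps of the first kind is therefore at most $B_{u'}D\le B_uD$.

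In the second kind all $n$ agents are cautious, and $S$ falls by $1-2^{1-n}$ on average. Suppose that $m$ members of $J$ are currently cautious, with reserves $h_1\le\dots\le h_m$. Define

$$
\Pi=\zeta^{|J|-m}\Big(D+\sum_{i=1}^m2^{m-i}h_i\Big)
$$

during the open phase, and set $\Pi=0$ at its end. The sum is the minimum over all assignments of the weights $1,2,\dots,2^{m-1}$ to these agents. We check each way in which $\Pi$ can change.

- Keeping the assignment fixed shows that a step of the first kind does not increase $\Pi$ on average. A step of the second kind lowers it on average by at least $(2^{|J|}-1)2^{1-n}$.
- Removing a cautious member, whose reserve is zero, leaves the bracket unchanged and does not increase $\Pi$.
- If a member draws the cautious strategy, give it weight 1 and double the other weights. This shows that the bracket at most doubles. A member's draw therefore multiplies $\Pi$ on average by at most $2\beta/\zeta+\alpha=1$.
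- Draws by other agents cannot increase $\Pi$.

Initially $\Pi\le\zeta^u(D+h)$. Optional stopping bounds the mean number of steps of the second kind by $2^{n-1}\zeta^u(D+h)/(2^{|J|}-1)$, and Eq. (3) follows.

We need three special cases. Suppose that the hit is made with $u$ followers and $c=n-u$ cautious agents. Then

$$
\ell\le\tfrac13\zeta(2^c-1)(D+h)\quad\text{if a cautious agent is left with reserve }0\le h\le D, \tag{4}
$$

$$
\ell\le\zeta(2^c-1)D\quad\text{if }c\ge1, \tag{5}
$$

$$
\ell\le-v_nD\quad\text{if all $n$ agents are removed},\qquad v_n=1-B_n-\zeta^n\frac{2^{n-1}-1}{2^n-1}. \tag{6}
$$

For Eq. (6), let $J$ contain all the agents. For Eq. (5), let $J$ be the followers and use $2^{u+c-1}-1\le(2^u-1)(2^c-1)$.

For Eq. (4), add the specified cautious agent to $J$. If $c\ge2$ or $u=1$, the fraction in Eq. (3) is at most $(2^c-1)/3$, because $(2^{u-1}-1)(2^c-4)\ge0$. If $c=1$, it exceeds $\frac13$ by $\frac2{21}$ for $u=2$, and by less than $\frac16$ for $u\ge3$. Since $D+h\le2D$, the excess is absorbed by $1-B_2\ge\frac29$ and $1-B_3\ge\frac49$, respectively.

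We can now balance gains against losses. Call a round *active* if the top is raised or hit during it. Its *approach* is the moment just before its first draw made at $r\le D$, if there is one.

Consider a hit and the last draw before it, and call the steps between them a *run*. Nobody is removed during the run before the hit. Hence there is no contrarian, all followers have mark $X$, and the newly drawn agent has mark at least $X$. The draw must therefore leave $r\le D$, so no activity precedes the approach. At the approach all reserves are at most $D$ and all cautious marks are below $X$. Up to translation, only finitely many states are possible there.

**(C)** *Suppose that $n\ge3$, or that $n=2$ and $\beta\le\frac14$. From each state at the approach, either the round cannot be active or the change $\Delta X$ over the round has strictly positive mean.*

By (A), the numbers of steps, draws and hits have finite means, so we may replace increments by their conditional means. Write $\sum'$ for a sum over the draws made at $r=D-w<D$, and let $H$ be the number of hits.

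Outside open phases, call a cautious agent *exposed* if its mark exceeds $X$. Only exposed agents can survive a hit. Let $Z$ be the total number of steps made by exposed agents.

To bound $Z$, give each cautious agent a value. In an open phase the value is its reserve. Otherwise it is $y_i-X+1$ if the agent is exposed, and zero if not. The value does not increase when an open phase begins or ends. It is a supermartingale during open phases and is nonincreasing outside them. At each exposed step it falls by at least 2 with probability $\frac12$. All values vanish at the approach, and an open phase contains on average $\beta/\alpha$ cautious draws. Hence

$$
\mathbb EZ\le\beta\,\mathbb E{\sum}'(w+1)+\frac\beta\alpha D\,\mathbb EH .
$$

Put $\gamma=3\zeta/(2D)$ and $\kappa=\beta\gamma D/\alpha$. For $D\ge3$ we have $\zeta D+\kappa\le\gamma D^2$. The bound on $Z$ gives

$$
\mathbb E\,\Delta X\ge\mathbb E\Big[{\sum}'\big(\alpha w-\beta\gamma(w+1)\big)+\gamma Z-\sum_{\rm hits}(\ell+\kappa)\Big]. \tag{7}
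$$

We sort the hits into three classes according to their runs. As before, $c$ is the number of cautious agents in the run.

In the first class, the run starts at $r=j=D-w<D$. Its initial draw was then cautious, and that agent has reserve at most $w$ at the hit. Given such a draw, the probability of a hit before any other removal is at most

$$
\frac{w+1}{(2^c-1)D}. \tag{8}
$$

For $c=1$, the walker is a simple random walk that runs for at most $D$ steps. By reflection, the probability that a $D$-step walk stays below $j$ equals the probability that its endpoint lies in $[-j,j)$. This interval contains $j$ most likely values among the $D+1$ possible ones, so that probability is at least $j/(D+1)$, which gives Eq. (8). For $c\ge2$, the biased walker climbs $j$ sites with probability at most $(2^c-1)^{-j}$, and $3^{1-j}\le1/j\le(w+1)/D$.

By Eqs. (4) and (8), each such cautious draw contributes on average at most $(w+1)[\zeta(D+w)/3+\kappa]/D$ to the last sum in Eq. (7).

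In the second class, the run starts at $r=D$ and some cautious agent survives the hit. These hits are paid for by $\gamma Z$. For $c=1$, stop the walker when the run ends or the agent ceases to be exposed. Its mean square displacement equals the mean number of exposed steps, so the probability of such a hit is at most that mean divided by $D^2$. Equation (5) gives $\ell+\kappa\le\gamma D^2$, as required. For $c\ge2$, the mean contribution is at most $3^{1-D}\gamma D^2\le\gamma$. It is nonzero only if the first step of the run is exposed.

In the third class, the run starts at $r=D$ and nobody survives, so Eq. (6) applies. Let $H_3$ count these hits. Altogether,

$$
\mathbb E\,\Delta X\ge\mathbb E{\sum}'\big(\alpha w-\beta F(w)\big)+(v_nD-\kappa)\,\mathbb EH_3, \tag{9}
$$

where

$$
F(w)=\frac{w+1}D\Big[\frac{\zeta(D+w)}3+\kappa+\gamma D\Big],\qquad 1\le w\le D-1 .
$$

Table 1 lists the constants. For $\beta\le\frac15$ and $D\ge3$, it gives $v_nD>\kappa$ for all $n\ge2$. Moreover $F(w)\le\frac{47}{54}(w+1)<2w\le\alpha w/\beta$.

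For $\beta\le\frac13$ we have $F(w)\le(w+1)[(D+w)/3+3]/D$. This is less than $w$ when $D\ge21$, as convexity and the two endpoint values show. Also $v_nD>\kappa$ for $D\ge95$, provided that $n\ge3$ or $\beta\le\frac14$.

All coefficients in Eq. (9) are thus positive. Finally, an active round contains either a draw at $r<D$ or a hit of the third class, because the first exposed agent must come from such a draw. This proves (C).

For $n=2$ and $\beta>\frac14$, a hit on two followers with equal marks may cause a net loss. Such ties are outweighed if we look over several rounds.

**(D)** *Let $n=2$. A round starting at $r>D$ has $\Delta X=0$, and one starting at $r<D$ has $\mathbb E\Delta X>0$. There is a $K$ such that, starting at $r=D$, some stopping rule that plays between 1 and $K$ rounds gives a positive mean increase of $X$.*

For $\beta\le\frac14$ this follows from (C) with $K=1$. Let $\frac14<\beta\le\frac13$ and take $D$ large. The error terms in this argument do not involve $N$ and are uniform in $\beta$.

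We move into the second class all hits from runs with $c=1$ that start at $r=D$. For these runs we stop the walker when the run ends or the cautious mark falls below $X$. On average at most two steps are made with that mark equal to $X$, so the extra cost is at most $2\gamma$ per run. Such a run begins only at the first draw of a round or at the end of an open phase. It therefore suffices to replace $\kappa$ by $\kappa+2\gamma$, and to subtract $2\gamma$ if the round starts at $r=D$. The inequalities $\zeta D+\kappa\le\gamma D^2$ and $F(w)<w$ remain true for large $D$.

The third class now arises only when a round starts at $r=D$ by drawing a follower. Equation (9) gives $\mathbb E\Delta X>0$ for $r<D$, and

$$
\mathbb E\Delta X\ge-\frac{\alpha D}9-O(1)\quad(r=D),\qquad
\mathbb E\Delta X\ge\frac{\alpha D}3-o(D)\quad(r\le D^{2/3}). \tag{10}
$$

Call a round *close* if it starts at $r\le D^{2/3}$. Starting from $r=D$, stop when a close round has been played, when a later round would start at $r=D$, or after $K$ rounds. Every round after the first has nonnegative mean gain.

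Until the top changes or is hit, write $r=\nu D+\xi$ at the start of each round, with $\nu=1$ and $\xi=0$ initially. An extreme life changes $\nu$ by $\pm1$. A cautious life adds a sum of $D$ fair signs to $\xi$.

With probability $\beta(1+\alpha)\ge\frac{11}{32}$, either the first life is cautious or the first two are contrarian and then cautious. Fix $K$ and let $D\to\infty$. With probability tending to one, $0<|\xi|\le D^{2/3}$ at every coordinated moment after the first cautious life, and no cautious life starting with $\nu\ge1$ causes a hit.

When $\nu$ first reaches zero, the next round then starts at $r=|\xi|$ and is close. Indeed, if $\xi<0$ the new follower becomes the top, and the old top is removed at distance $|\xi|$ from it. Since $\nu$ is a recurrent walk, we may fix $K$ so large that a close round is played with probability at least $0.34$ for all large $D$. By Eq. (10), the mean total gain is at least $\alpha D(0.34/3-1/9)-o(D)>0$. This proves (D) and fixes $D_0$.

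So far we have followed only the outermost follower. We next show that the entire camp moves with it. At a coordinated moment, let $x$ be the lowest follower mark.

**(E)** *For every sufficiently small $\theta>0$, there are $\eta>0$ and a function $V_n$ of the coordinated state such that $C^{-1}e^{-\theta x}\le V_n\le Ce^{-\theta x}$. It is independent of $S$ when $x-S>KD$, and its value $V_n'$ after one round satisfies*

$$
\mathbb EV_n'\le V_n-\eta\,e^{-\theta x}\,\mathbf 1\{x-S\le D\}. \tag{11}
$$

By (A), the changes in the marks over a round have exponential moments. A positive mean gain therefore implies $\mathbb Ee^{-\theta\Delta X}<1$ for small $\theta$.

For $n=2$, let $r'$ be the value of $r$ after a round, and define

$$
(Qg)(r)=\big(1+\eta_0\mathbf 1\{r\le D\}\big)\,\mathbb E\big[e^{-\theta\Delta X}g(r')\big],\qquad g_0=1,\qquad g_{m+1}=\min(1,Qg_m).
$$

The functions $g_m$ are positive, decrease with $m$, and equal one for $r>mD$. By backward induction, $Qg_{K-1}$ is the minimum, over rules playing between 1 and $K$ rounds, of the expected product of the factors appearing in $Q$. Statement (D) thus gives $Qg_{K-1}\le1$ everywhere, if $\theta$ and then $\eta_0>0$ are small. Hence $g_K=Qg_{K-1}\ge Qg_K$, and $V_2=e^{-\theta X}g_K(r)$ has the required properties.

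For $n\ge3$, put $V_n=V_{n-1}+\Lambda e^{-\theta X}$, where $V_{n-1}$ is evaluated on the lowest $n-2$ follower marks. Let $\pi$ be the probability that the round is active. Statement (C) and the finiteness of the set of approach states give

$$
\mathbb Ee^{-\theta X'}\le(1-\epsilon\pi)\,e^{-\theta X}.
$$

Now couple the round with the game of $n-1$ agents obtained by making one top follower unreachable. The two rounds agree unless ours is active. At the first activity, $S\ge X-D$ and all reserves are at most $2D$. Every final mark exceeds the final position of $S$, so by (A) the active rounds contribute at most $C\pi e^{-\theta X}$ to $\mathbb EV_{n-1}'$. Choosing $\Lambda\ge C/\epsilon$ proves Eq. (11) by induction.

We now return to the full game. It is convenient to allow infinite reserves, and to call their owners *permanent*.

**(F)** *Suppose that $a$ followers and $b$ contrarians are permanent, and that all the other agents, of which there is at least one, have finite reserves. Then no state is positive recurrent unless $a=b=k$. If $a,b<k$, every state is transient.*

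If $a>k$, the walker always steps up. A finite agent is, or can become, a contrarian, who then wins forever. No state is recurrent in this case, and the case $b>k$ is symmetric. Assume from now on that $a,b\le k$.

From any state, the following events have positive probability. The cautious agents vote with the larger camp, or with the followers if the camps are equal, until they are removed. Meanwhile all draws give extreme agents. Suppose, by symmetry, that the followers then form the majority. The walker rises until some of them are removed. If more than $k$ followers remain, we draw contrarians and repeat. Otherwise we can choose the draws so as to pass through a coordinated moment. Drawing only followers from then on carries $S$, and all follower marks, arbitrarily far from the contrarians' marks.

If $a=k>b$, the successive lives of the floating agent now move $S$ by independent, bounded, symmetric increments. The mean time needed to come back within a fixed distance of the finite contrarian marks is infinite. Hence no state is positive recurrent. The case $b=k>a$ is symmetric.

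Suppose finally that $a,b<k$, and fix a state $z$. At a coordinated moment, let $x^+$ be the lowest follower mark and $x^-$ the highest contrarian mark. Put $W=V^++V^-$, where $V^+$ is the function of (E) for the finite followers and $V^-$ is its mirror image for the finite contrarians. Choose $M>(K+1)D$ larger than every finite reserve in $z$. Choose $\delta$ so small that $W<\delta$ forces $x^+>M$ and $x^-<-M$.

While $W<\delta$, a round starting within $D$ of $x^+$ is a one-sided round for as long as $S$ stays positive, and in that case it leaves $V^-$ unchanged. Call the round a failure if $S$ reaches zero, and then set $W=\delta$. By (A), failure has probability at most $Ce^{-\epsilon x^+}$. For $\theta\le\epsilon$ and small $\delta$, the last term of Eq. (11) pays for this event. Rounds starting within $D$ of $x^-$ are treated symmetrically. Any other round is a single life of $D$ steps, to which Eq. (11) applies on both sides.

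Thus $W$, stopped when it first reaches or exceeds $\delta$, is a nonnegative supermartingale. We have seen that the camps can be separated arbitrarily far. Placing the origin midway between them, we may start with $W\le\delta/2$. With probability at least $\frac12$, the process then never stops. On that event some finite reserve exceeds $M$ at all times, so $z$ is never visited again. This proves (F). The case $a=b=0$ gives the last assertion of the theorem.

It remains to identify the time averages. With infinite reserves allowed, the state space is countable and compact, and the transition operator preserves continuous functions. We apply the strong law for martingales with bounded increments to a countable dense set of such functions. Almost surely, every limit point $\mu$ of the empirical distribution of states is then invariant. It is therefore a mixture of the stationary laws of positive recurrent classes.

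Let $f_i$ be the mean score change of agent $i$ in a given state. For $M\ge D$, the nonnegative quantity $(s_i-M)_+$ has bounded increments, and its drift is at most $f_i\mathbf 1\{s_i>M\}+\mathbf 1\{s_i=M\}$. This bound is a continuous function of the state. By the same strong law, its average under $\mu$ is nonnegative. Letting $M\to\infty$ gives

$$
\int\sum_{i\ \rm permanent}f_i\;d\mu\ge0. \tag{12}
$$

A strategy changes only when the reserve is reset to $D$. The same argument thus proves Eq. (12) with the sum restricted to permanent cautious agents. For these agents $f_i=-q\le0$. Hence $q=0$ throughout every class in $\mu$ that has a permanent cautious agent.

Such a class cannot also contain a finite agent. If it did, removals would have to occur in it: otherwise the strategies would be constant, and a finite agent would either win forever or have a positive chance of losing until removed. The class would therefore contain a state with a finite cautious agent. Since $q$ is the same for all cautious agents, that agent's reserve would be a simple random walk. Its mean lifetime would be infinite, contradicting positive recurrence.

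By (F), only two types of class remain. In the first, all $N$ agents are permanent, and $\sum_if_i\le-1$ because losers outnumber winners. In the second, $k$ followers and $k$ contrarians are permanent, and their score changes cancel exactly. Equation (12) forces the first type to have weight zero.

In the second type the remaining agent loses at every step. Its strategy has law $(\alpha,\beta,\alpha)$, and its reserve is uniform on $\{1,\dots,D\}$. This determines $\mu$ up to the labelling of the agents, and completes the proof of the theorem.

We emphasize the limits of the result. The proof uses the fact that followers and contrarians are exactly extreme, and it does not cover continuously distributed $p$. The threshold $d=-4$ of Ref. [2] is covered for $\beta\le\frac15$. For uniform draws we need $D\ge D_0$, and we have not computed $D_0$. We also give no rate of convergence, so a large population may remain only partly segregated for a very long time.

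In summary, we have proved that an evolving population with three strategies segregates perfectly, under conditions that do not depend on its size. The time-averaged number of cautious agents is $\beta$, less than one, and the population makes the best possible use of its limited resource.

&nbsp;

[1] W. B. Arthur, Am. Econ. Rev. **84**, 406 (1994); D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997).

[2] N. F. Johnson, P. M. Hui, R. Jonson and T. S. Lo, Phys. Rev. Lett. **82**, 3360 (1999).

[3] R. D'Hulst and G. J. Rodgers, Physica A **270**, 514 (1999).

[4] T. S. Lo, P. M. Hui and N. F. Johnson, Phys. Rev. E **62**, 4393 (2000).

[5] S. Hod and E. Nakar, Phys. Rev. Lett. **88**, 238702 (2002); E. Nakar and S. Hod, cond-mat/0206056.

[6] K. Chen, B.-H. Wang and B. Yuan, Phys. Rev. E **69**, 025102(R) (2004); cond-mat/0305673.

[7] K. Chen, B.-H. Wang and B. Yuan, cond-mat/0402303.

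[8] R. Metzler and C. Horn, cond-mat/0212481.

[9] G. Reents, R. Metzler and W. Kinzel, Physica A **299**, 253 (2001).

[10] E. Burgos and H. Ceva, Physica A **284**, 489 (2000).

[11] W. Kets and M. Voorneveld, arXiv:0708.3542.

[12] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed. (Cambridge University Press, 2009), Chap. 15.

&nbsp;

**Table 1.** Constants entering Eq. (9). The quantities $\zeta$, $\kappa$ and $B_u$ increase with $\beta$, while $v_n$ decreases, so each row also gives bounds for smaller $\beta$. The last column uses $v_n\ge1-B_n-\zeta^n/2$, except that $v_3$ is evaluated exactly at $\beta=\frac13$.

| $\beta$ | $\zeta$ | $\kappa$ | $B_2$ | $B_3$ | $v_2$ | Lower bound on $v_n$, $n\ge3$ |
|---|---|---|---|---|---|---|
| $1/5$ | $2/3$ | $1/2$ | $17/25$ | $53/125$ | $116/675$ | $2/5$ |
| $1/4$ | $4/5$ | $4/5$ | $23/32$ | $121/256$ | $163/2400$ | $1/4$ |
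| $1/3$ | $1$ | $3/2$ | $7/9$ | $5/9$ | $-1/9$ | $1/63$ |
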